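# Transport coefficients and convexity of entropy for sums of log-concave random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the entropy of a linear combination of independent log-concave random variables changes when the summands are deformed. We attach coefficients to a transport between the conditional laws given the sum, and give two conditions on this transport under which entropy is convex. For real-valued sums the conditions always hold. It follows that the entropy is jointly convex in the logarithms of the weights, with no symmetry assumption, and more generally in the logarithms of the quantile densities. We also treat two families of vector-valued sums, and deduce a sharp reverse entropy power inequality for a class of nonidentical summands.

## 1. Introduction

Several problems in convex geometry concern the effect of rescaling coordinates exponentially. The (B) inequality of Cordero-Erausquin, Fradelizi and Maurey [4] is of this type. So is the log-Brunn–Minkowski problem of Böröczky, Lutwak, Yang and Zhang [3], which can be phrased in terms of central sections of boxes with sides $e^{\tau_1},\dots,e^{\tau_n}$; see [14, 16].

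A central section is, up to normalization, the maximum of a marginal density, so it is natural to ask for a version involving Shannon entropy. For a random vector $S$ with density $f$, write
$$H(S)=H_1(S)=-\int f\log f,\qquad H_q(S)=\frac1{1-q}\log\int f^q\quad(0<q<1).$$

**Question 1.1.** Let $X_1,\dots,X_n$ be independent real random variables with log-concave densities, and let $v_1,\dots,v_n$ span $\mathbb R^k$. Is
$$\tau\mapsto H\Big(\sum_{i=1}^n e^{\tau_i}X_iv_i\Big)$$
convex on $\mathbb R^n$?

We recall this question being raised by Madiman, Nayar and Tkocz [13], at least for uniform summands, but have not rechecked their formulation. We briefly describe the related results known to us.

First, for Gaussian summands the answer is positive, since by the Cauchy–Binet formula the determinant of the covariance is a sum of exponentials in $\tau$. The same expansion applies to the volume of a zonotope, which is the order 0 analogue for uniform summands.

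Second, for $k=1$ and symmetric summands, a positive answer is implied by the triangle inequality $e^{H(X+Y)}\le e^{H(X)}+e^{H(Y)}$ conjectured by Ball, Nayar and Tkocz [1]. They proved a version with exponent $1/5$, and Li [10] proved the analogues of Rényi orders 0 and 2.

Third, for $k=1$ and identically distributed summands, Yu [17] showed that the entropy is Schur-convex in the weights themselves. Concavity in the squared weights, also conjectured in [1], was disproved by Luo [11].

In this article we settle Question 1.1 for $k=1$, in a stronger form. For $k\ge2$ we fall short of a full answer. We prove convexity when the $v_i$ lie on at most $k+1$ lines, or when the summands are self-decomposable, and we leave the general vector-valued case open.

Our starting point is the method of Hillion and Johnson [8] for the Shepp–Olkin problem. They describe the motion of a Bernoulli sum by mixing coefficients, which are conditional expectations given the sum. These are monotone by a theorem of Efron [6], and the monotonicity is used to control the curvature of entropy. We use continuous coefficients of the same kind, combined with the conditioning argument from Rioul's proof [15] of the entropy power inequality.

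The deformations we consider are as follows. If $X$ has log-concave density $p$ and distribution function $F$, its *profile* is $I_X=p\circ F^{-1}$. The profile is positive and concave on $(0,1)$, and every such function is the profile of a log-concave law, unique up to translation [2, Proposition A.1]. We have
$$H(X)=-\int_0^1\log I_X(u)\,du,\qquad I_{e^\tau X}=e^{-\tau}I_X. \tag{1}$$

**Definition 1.2.** The *geometric interpolation* of log-concave variables $X^0,X^1$ is the family $X^t$, $0\le t\le1$, with profiles $I_{X^0}^{1-t}I_{X^1}^{t}$.

A geometric mean of positive concave functions is concave, so each $X^t$ is log-concave. By (1), $H(X^t)$ is affine in $t$, and exponential rescaling is a geometric interpolation.

Write $A$ for the matrix with columns $v_i$, and $X=(X_1,\dots,X_n)$. Call a density *tame* if it is positive, $C^1$ and log-concave, with bounded logarithmic derivative.

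**Definition 1.3.** Suppose that the $X_i$ are independent with tame densities. A *chart* is a $C^1$ diffeomorphism $(s,u)\mapsto x(s,u)$ from $\mathbb R^k\times(0,1)^{n-k}$ onto $\mathbb R^n$ such that $Ax(s,u)=s$, and such that the variables $S,U$ defined by $X=x(S,U)$ are independent. With $W=\partial x/\partial s$, its *coefficients* $\alpha_J(s,u)$ are defined by the Cauchy–Binet expansion
$$\det\big(A\operatorname{diag}(d)\,W\big)=\sum_{|J|=k}\alpha_J\prod_{j\in J}d_j. \tag{2}$$

Since $AW$ is the identity, $\sum_J\alpha_J=1$. We write $\alpha_i=\sum_{J\ni i}\alpha_J$, and introduce two conditions.

**Condition 1 (POS).** All the coefficients $\alpha_J$ are nonnegative.

**Condition 2 (INJ).** If $T(x)=(T_1(x_1),\dots,T_n(x_n))$, where each $T_i$ is $C^1$ with $T_i'>0$, then $s\mapsto AT(x(s,u))$ is injective for every $u$.

We call $A$ *admissible* if, for every choice of tame densities, some chart satisfies both conditions. In Section 2 we prove the following.

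**Theorem 1.4.** *Let $A$ be admissible and $0<q\le1$. If $X^t$ has independent coordinates, each following a geometric interpolation, then $H_q(AX^t)$ is convex in $t$.*

In Section 3 we construct charts, and in Section 4 we deduce our main result.

**Theorem 1.5.** *Suppose that $v_1,\dots,v_n$ span $\mathbb R^k$ and lie on at most $k+1$ lines through the origin, as is always the case when $k=1$. Let $0<q\le1$. For any geometric interpolations $X_1^t,\dots,X_n^t$, independent for each $t$, the function*
$$t\mapsto H_q\Big(\sum_iX_i^tv_i\Big)$$
*is convex. In particular, Question 1.1 has a positive answer for such vectors.*

Section 5 treats self-decomposable summands with arbitrary $v_i$, and Section 6 gives the reverse entropy power inequality. Approximation arguments are collected in the Appendix.

## 2. Framework for convexity of entropy

### 2.1. A comparison inequality

Let $f$ be the density of $S=AX$. Write $\mathbb E_q$ for expectation weighted by $f(S)^{q-1}/\int f^q$, so that $\mathbb E_1=\mathbb E$.

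**Proposition 2.1.** *Consider a chart satisfying Conditions 1 and 2. Let each $T_i$ be $C^1$, with $T_i'>0$ and $\log T_i'$ bounded. Then for $0<q\le1$,*
$$H_q(AT(X))\ \ge\ H_q(AX)+\mathbb E_q\sum_{i=1}^n\alpha_i(S,U)\log T_i'(X_i). \tag{3}$$

*Proof.* By (2), the map $s\mapsto AT(x(s,u))$ has Jacobian determinant
$$\Delta(s,u)=\sum_J\alpha_J\prod_{j\in J}T_j'(x_j).$$
Condition 1 makes this a convex combination. Hence $\Delta$ is bounded away from zero and infinity, and concavity of the logarithm gives
$$\log\Delta\ge\sum_i\alpha_i\log T_i'(x_i). \tag{4}$$

Given $U=u$, the vector $S$ still has density $f$. By Condition 2, the conditional density $g_u$ of $AT(X)$ takes the value $f(s)/\Delta(s,u)$ at the image of $s$. The density $g$ of $AT(X)$ is the average of the $g_u$. It is bounded, and $AT(X)$ has an exponential moment because $T$ is Lipschitz, so the entropies below are finite.

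For $q=1$, concavity of $-y\log y$ gives
$$H(AT(X))\ge\mathbb E\Big[-\int g_U\log g_U\Big]=H(S)+\mathbb E\log\Delta(S,U).$$
For $q<1$, concavity of $y^q$ and then Jensen's inequality give
$$\int g^q\ge\mathbb E\big[f(S)^{q-1}\Delta^{1-q}\big]
\ge\Big(\int f^q\Big)\exp\big((1-q)\,\mathbb E_q\log\Delta\big).$$
In both cases (3) follows from (4). ∎

For Gaussian $X$ we can take $W$ constant, and for $k=1$, $q=1$ this is the argument of [15]. The point here is that (3) remains available when the reference vector is not Gaussian.

### 2.2. Convexity along interpolations

Call a profile *regular* if it is smooth, is a multiple of $u$ near $0$, and is a multiple of $1-u$ near $1$. Since $(\log p)'=I'\circ F$, the corresponding density is tame. Geometric means of regular profiles are regular, and the logarithm of the ratio of two regular profiles is bounded.

*Proof of Theorem 1.4.* Suppose first that the endpoint profiles $I_i^0,I_i^1$ are regular. Fix $t\in(0,1)$, and take a chart for $X^t$ satisfying both conditions. Let $F_i^t$ be the distribution function of $X_i^t$, and put
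$$\eta_i=\log(I_i^1/I_i^0)\circ F_i^t.$$
For $j=0,1$, the map $T_i^j=(F_i^j)^{-1}\circ F_i^t$ carries the law of $X_i^t$ to that of $X_i^j$. Its derivative is $(I_i^t/I_i^j)\circ F_i^t$, so
$$\log (T_i^0)'=t\eta_i,\qquad \log(T_i^1)'=-(1-t)\eta_i.$$
With $\ell=\mathbb E_q\sum_i\alpha_i\eta_i(X_i^t)$, Proposition 2.1 yields
$$H_q(AX^0)\ge H_q(AX^t)+t\ell,\qquad H_q(AX^1)\ge H_q(AX^t)-(1-t)\ell.$$
Multiplying by $1-t$ and $t$ respectively and adding, we obtain
$$H_q(AX^t)\le(1-t)H_q(AX^0)+tH_q(AX^1).$$

Lemmas A.1 and A.2 extend this inequality to arbitrary profiles. The restriction of a geometric interpolation to a subinterval is again one, so convexity follows. ∎

**Remark 2.2.** The connection with [8] is clearest for $A=(1,\dots,1)$ and the path $\sum_ie^{t\lambda_i}X_i$. Put $\Xi=\sum_i\lambda_iX_i$ and $w(s)=\mathbb E[\Xi\mid S=s]$. At $t=0$ the density satisfies the transport equation $\partial_tf=-\partial_s(wf)$, and
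$$w'(s)=\mathbb E\Big[\sum_i\lambda_i\alpha_i\ \Big|\ S=s\Big].$$
Thus $w$ plays the role of the mixing coefficient of [8], and Condition 1 plays the role of its monotonicity. Formally, the second derivative formula of [8, Theorem 2.1], with a term added for the acceleration, becomes
$$H''(0)=\mathbb E\big[\operatorname{Var}(\Xi\mid S)\,(-\log f)''(S)\big]+\mathbb E\Big[\sum_i\alpha_i\lambda_i^2-w'(S)^2\Big].$$
The first term is nonnegative by log-concavity and the second by Condition 1. We do not use this formula in the proofs.

## 3. Construction of the coefficients

### 3.1. Vectors with one linear relation

**Proposition 3.1.** *Every $(n-1)\times n$ matrix $A$ of rank $n-1$ is admissible.*

*Proof.* Let $\nu$ span the kernel of $A$, and let $p_i$ be the density of $X_i$. For $x\in\mathbb R^n$, let $\mu_x$ be the probability measure on $\mathbb R$ with density proportional to
$$r\mapsto\prod_ip_i(x_i+r\nu_i).$$
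Define $U(x)=\mu_x((-\infty,0])$. This is the conditional distribution function of $X$ along the line $x+\mathbb R\nu$, evaluated at $x$. Consequently $U(X)$ is uniform and independent of $AX$.

Tameness permits differentiation under the integral sign. It shows that $U$ is $C^1$, with
$$\nu_i\,\partial_iU(x)=\operatorname{Cov}_{\mu_x}\Big(\mathbf 1_{\{r\le0\}},\ \nu_i(\log p_i)'(x_i+r\nu_i)\Big)\ge0. \tag{5}$$
The inequality holds because both arguments of the covariance are nonincreasing in $r$. Moreover, $\nu\cdot\nabla U(x)$ is the density of $\mu_x$ at zero, which is positive. Along each line parallel to $\nu$, the function $U$ therefore increases from 0 to 1. Hence $x\mapsto(Ax,U(x))$ is a $C^1$ diffeomorphism onto $\mathbb R^{n-1}\times(0,1)$, and its inverse is a chart.

To verify Condition 1, let $B=\partial x/\partial(s,u)$. Its first $n-1$ columns form $W$, and its last column is $\nu/(\nu\cdot\nabla U)$. The rows of $B^{-1}$ are those of $A$, followed by $\nabla U$. For a positive diagonal matrix $D=\operatorname{diag}(d)$, the upper left block of $B^{-1}DB$ is $ADW$. Cramer's rule gives
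$$\det(ADW)=\det D\cdot(B^{-1}D^{-1}B)_{nn}
=\sum_{i=1}^n\frac{\nu_i\,\partial_iU}{\nu\cdot\nabla U}\prod_{j\ne i}d_j.$$
These coefficients are nonnegative by (5).

To verify Condition 2, suppose that $x\ne x'$ and $AT(x)=AT(x')$. Then $T(x')-T(x)=r\nu$, and after exchanging the two points we may assume that $r>0$. Each $T_i$ is strictly increasing, so $x_i'-x_i=c_i\nu_i$ for some $c_i>0$. Along the segment from $x$ to $x'$, the derivative of $U$ is
$$\sum_ic_i\nu_i\,\partial_iU\ \ge\ \big(\min_ic_i\big)\,\nu\cdot\nabla U>0.$$
Thus $U(x)\ne U(x')$, as required. ∎

For $A=(1,1)$, inequality (5) says that, at a fixed conditional quantile, both summands increase with their sum. This is the two-variable case of Efron's theorem [6].

### 3.2. Repeated vectors

**Proposition 3.2.** *If $A$ is admissible and $\widetilde A$ is obtained by repeating one of its columns, then $\widetilde A$ is admissible.*

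*Proof.* Suppose that the first two columns of $\widetilde A$ agree, and put $Z=X_1+X_2$. Its density $p_1*p_2$ is positive and log-concave. It is tame because $|p_1'|\le Cp_1$ implies $|(p_1*p_2)'|\le C\,p_1*p_2$.

Proposition 3.1 provides a chart $(z,u_0)\mapsto(x_1,x_2)$ for this sum, with
$$\partial x_1/\partial z=\kappa,\qquad\partial x_2/\partial z=1-\kappa,\qquad0\le\kappa\le1.$$
Compose it with a chart for $A$ and $(Z,X_3,\dots,X_n)$ that satisfies both conditions. Since $U_0$ is independent of $(Z,X_3,\dots,X_n)$, the result is a chart for $\widetilde A$.

Its polynomial (2) is obtained from that for $A$ by substituting $\kappa d_1+(1-\kappa)d_2$ for the first variable. This preserves nonnegativity of the coefficients, giving Condition 1.

For fixed $u_0$, the function
$$z\mapsto T_1(x_1(z,u_0))+T_2(x_2(z,u_0))$$
is $C^1$ with derivative $\kappa T_1'+(1-\kappa)T_2'>0$. Condition 2 therefore follows from the same condition for $A$. ∎

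## 4. Entropy convexity for at most $k+1$ directions

*Proof of Theorem 1.5.* Discard any zero vectors. Multiplication of a summand by $c\ne0$ divides its profile by $|c|$ and, if $c<0$, replaces $u$ by $1-u$. Both operations commute with geometric interpolation, so we may assume that parallel vectors are equal.

There are then either $k$ or $k+1$ distinct columns. In the first case they form an invertible matrix, which is admissible using the chart given by its inverse. In the second case they form an admissible matrix by Proposition 3.1. Repeated use of Proposition 3.2 shows that $A$ is admissible, and Theorem 1.4 applies. The last assertion follows from (1). ∎

**Corollary 4.1.** *Let $X_1,\dots,X_n$ be independent, identically distributed and log-concave, and let $0<q\le1$. Then $H_q(\sum_ia_iX_i)$ is Schur-convex in $(\log a_1,\dots,\log a_n)$. In particular, for positive $a_i$,*
$$H_q\Big(\sum_ia_iX_i\Big)\ge H_q\Big(\sum_iX_i\Big)+\frac1n\sum_i\log a_i.$$

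*Proof.* The function is convex by Theorem 1.5, and is invariant under permutations. For the displayed inequality, compare the weights with their geometric mean. ∎

**Corollary 4.2.** *Let $X_i$ be independent and log-concave, and let $X_i^\circ$ be independent symmetric variables with profiles $\sqrt{I_{X_i}(u)I_{X_i}(1-u)}$. Then $H(X_i^\circ)=H(X_i)$ for each $i$, and $H(\sum_iX_i^\circ)\le H(\sum_iX_i)$.*

*Proof.* The variable $X_i^\circ$ is the midpoint of the geometric interpolation between $X_i$ and $-X_i$. ∎

## 5. Self-decomposable summands

A variable $X$ is *self-decomposable* if, for every $c>1$, $cX$ has the law of $X+R$ for some $R$ independent of $X$. Gaussian, gamma and Laplace variables are examples. For such summands the coefficients can be replaced by a known inequality.

**Proposition 5.1.** *Question 1.1 has a positive answer for arbitrary spanning vectors if each $X_i$ is also self-decomposable.*

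*Proof.* We use the inequality
$$H(Z+R+R')+H(Z)\le H(Z+R)+H(Z+R'), \tag{6}$$
valid for independent random vectors when these entropies are finite [9, 12].

Let $G(\tau)$ be the function in Question 1.1. Given $\tau$ and $\tau'$, let $Z$ be the sum corresponding to their coordinatewise minimum. By self-decomposability, the sums corresponding to $\tau$, $\tau'$ and their coordinatewise maximum have the laws of $Z+R$, $Z+R'$ and $Z+R+R'$. Here $R$ and $R'$ involve disjoint sets of indices, and $Z,R,R'$ are independent. Thus (6) says that $G$ is submodular.

Also, $G$ is continuous by Lemma A.2, and $G(\tau+c\mathbf 1)=G(\tau)+kc$. Any mollification $G_\varepsilon$ inherits these properties. Its Hessian therefore has nonpositive off-diagonal entries and zero row sums, so
$$\sum_{i,j}\lambda_i\lambda_j\,\partial_i\partial_jG_\varepsilon
=-\sum_{i<j}(\lambda_i-\lambda_j)^2\,\partial_i\partial_jG_\varepsilon\ge0.$$
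Letting $\varepsilon\to0$ completes the proof. ∎

The last step is the familiar passage from submodularity and linearity along the diagonal to convexity, as in Murota's theory of L-convex functions.

## 6. A reverse entropy power inequality

Cover and Zhang's argument gives $e^{H(X+Y)}\le e^{H(X)}+e^{H(Y)}$ when $X$ is log-concave and $Y$ has the law of a positive multiple of $X$; see [1, Remark 2]. Fu and Li [7] give a sharp upper bound at order $\infty$ for independent log-concave summands. Theorem 1.5 allows us to treat Shannon entropy for a class of summands which may be asymmetric and have different shapes.

**Theorem 6.1.** *Let $X_1,\dots,X_n$ be independent and log-concave. Suppose that, for each $i$, $\log\big(I_{X_i}(u)/(1-u)\big)$ is a concave function of $y=\log(u/(1-u))$. Then*
$$e^{H(X_1+\dots+X_n)}\le\sum_{i=1}^ne^{H(X_i)}. \tag{7}$$
*For $n=2$, equality holds when $X_1$ and $-X_2$ are exponential, with any rates.*

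The hypothesis holds for the profiles $u^a(1-u)^b$ with $0\le a,b\le1$ and $a+b\ge1$, which include the logistic law. It also holds for all two-sided exponential laws, and is preserved by geometric interpolation. It excludes the uniform law, and we do not prove (7) for all log-concave summands.

*Proof.* For $0\le a\le1$, put
$$\Lambda_a(u)=\min\Big\{\frac ua,\frac{1-u}{1-a}\Big\},$$
with $\Lambda_0(u)=1-u$ and $\Lambda_1(u)=u$. If $E,E'$ are independent standard exponentials, then $\Lambda_a$ is the profile of $(1-a)E-aE'$, and $\int_0^1\log\Lambda_a=-1$.

Consider one of the profiles $I$, and put $g(y)=\log(I(u)/(1-u))$. Concavity and positivity of $I$ imply that $I(u)/(1-u)$ is nondecreasing and $I(u)/u$ is nonincreasing. Thus $0\le g'\le1$. By hypothesis $g'$ is nonincreasing, so it is a mixture of the functions $\mathbf 1_{\{y<b\}}$, with $-\infty\le b\le\infty$. These are exactly the derivatives obtained from the profiles $\Lambda_a$. Hence
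$$\log\frac{I(u)}{I(1/2)}=\int\log\frac{\Lambda_a(u)}{\Lambda_a(1/2)}\,d\pi(a)$$
for a probability measure $\pi$ on $[0,1]$. The integrand is continuous in $a$. By Lemma A.2, we may therefore assume that each such measure has finite support.

We can then write
$$I_{X_i}=c_i^{-1}\prod_a\Lambda_a^{\pi_i(a)},\qquad c_i=e^{H(X_i)-1},$$
where the value of $c_i$ follows from (1). The vector of log-profiles is now a finite convex combination of the vectors $(\log(\Lambda_{a_i}/c_i))_i$, with weights $\prod_i\pi_i(a_i)$. By Theorem 1.5, it suffices to bound the entropy of
$$Z=\sum_ic_i\big((1-a_i)E_i-a_iE_i'\big),$$
where all the exponentials are independent.

Put $\beta=\sum_ic_i(1-a_i)$ and $\gamma=\sum_ic_ia_i$, and let $e^{-\psi}$ be the density of $\beta E-\gamma E'$. The function $\psi$ is convex. We apply Gibbs' inequality, and then Jensen's inequality to each of the two independent sums, to obtain
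$$H(Z)\le\mathbb E\psi(Z)\le\mathbb E\psi(\beta E-\gamma E')=1+\log(\beta+\gamma).$$
Since $e(\beta+\gamma)=\sum_ie^{H(X_i)}$, this proves (7). The identity $H(\beta E-\gamma E')=1+\log(\beta+\gamma)$ also gives the equality case. ∎

## Appendix: Approximation of log-concave laws

**Lemma A.1.** *Every profile is a pointwise limit on $(0,1)$ of regular profiles.*

*Proof.* Interpolate $I$ linearly at the points $j/N$, $1\le j\le N-1$, assigning the value zero at 0 and 1. The result is concave. Extend its first and last pieces linearly to $\mathbb R$, and convolve with a smooth even probability density supported in $[-1/(3N),1/(3N)]$. This produces regular profiles which converge to $I$. ∎

**Lemma A.2.** *Let $X^{(N)}$ and $X$ have independent log-concave coordinates, and suppose that the profiles of the coordinates converge pointwise. If $A$ has rank $k$, then $H_q(AX^{(N)})\to H_q(AX)$ for $0<q\le1$.*

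*Proof.* Translate every coordinate to have median zero, so that its quantile function is $u\mapsto\int_{1/2}^u dr/I(r)$. Pointwise convergence of concave functions is locally uniform, so the quantile functions converge. Hence $AX^{(N)}\to AX$ in distribution.

The corresponding densities $f_N$ and $f$ are log-concave. By Cule and Samworth [5, Proposition 2], convergence in distribution of log-concave densities to a density implies that
$$\int e^{c|s|}|f_N(s)-f(s)|\,ds\to0$$
for some $c>0$. Hölder's inequality then gives $\int|f_N-f|^r\to0$ for every $0<r\le1$. This proves the claim for $q<1$.

The covariance matrices converge to a nonsingular limit. A log-concave density on $\mathbb R^k$ is bounded by a dimensional constant times $(\det\operatorname{Cov})^{-1/2}$, so the $f_N$ are uniformly bounded. On a bounded interval,
$$|a\log a-b\log b|\le C|a-b|^{1/2}.$$
Taking $r=1/2$ proves the claim for $q=1$. ∎
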